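# Exact Gain Conditions for Global PI Regulation of a Nonlinear Reaction-Diffusion Equation with Delayed Boundary Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the setpoint regulation of the left Neumann trace of a semilinear one-dimensional reaction-diffusion equation. A classical Proportional Integral (PI) controller acts on the right Dirichlet boundary after an arbitrary delay. It measures only the tracking error, and the nonlinearity is known only through bounds on its slope. We show that an integral controller regulates globally on the whole Nyquist range of a single linear equation, and that this range cannot be enlarged. For globally Lipschitz plants, stable or not, the globally stabilizing proportional gains are likewise those predicted by linear theory. Kalman's conjecture therefore holds for both loops, although they contain a continuum of nonlinearities. We deduce a necessary and sufficient condition for some PI controller to achieve regulation with an exponential Input-to-State Stability (ISS) estimate with fading memory. Finally, we show that the conjecture fails for general pairs of PI gains. The main tool is an explicit Lyapunov functional for determinants formed from two solutions.

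**Index Terms.** Semilinear reaction-diffusion equation, PI regulation, delayed boundary control, Kalman conjecture, input-to-state stability.

## I. Introduction

### A. State of the art

PI controllers are usually tuned on a linear model and then applied to a nonlinear, poorly known plant. For infinite-dimensional plants, theory supports only part of this practice. Small integral gains regulate stable linear systems [2], also through a nonlinear actuator [3]. Lhachemi, Prieur and Trélat [1] regulated the Neumann trace of a linear reaction-diffusion equation with any input delay and any number of unstable modes. Their controller uses the model, the full state and a predictor. Output-feedback designs for linear parabolic equations appear in [4], [5].

For nonlinear PDEs, sharp gain conditions are known for the local regulation of a transport equation [6]. Global regulation has been obtained from contraction or passivity [7], [8], and global stabilization from small-gain or matrix inequalities [9], [10]. These global conditions are only sufficient.

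The underlying question is due to Kalman [11]: is a feedback loop globally stable if it is stable for every constant value of the slope of its nonlinearity? For one nonlinearity, the answer is yes up to order three and no in general [12]. Two positive results are closest to ours. Guidotti and Merino [13] used the Popov criterion to prove global attractivity up to the Hopf threshold for a linear heat equation with one boundary nonlinearity. Zhao, Zhu and Guo [14] proved that a single linear test decides global PID regulation for a class of second-order ODEs. To our knowledge, no such result is available for a parabolic equation with distributed nonlinearity and noncollocated feedback.

### B. Investigated control problem

Let $L>0$ and $D\ge0$. We consider the nonlinear version of the plant of [1],

$$y_t=y_{xx}+f(x,y)+d(t,x),\qquad y(t,0)=0,\qquad y(t,L)=u(t-D).\tag{1}$$

The output $\eta(t)=y_x(t,0)$ has to track a reference $r(t)$. The controller is

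$$u=z+k_P(r-\eta),\qquad \dot z=k_I(r-\eta),\tag{2}$$

where $k_P,k_I\ge0$ are not both zero. Set

$$\underline c(x)=\inf_y f_y(x,y),\qquad \bar c(x)=\sup_y f_y(x,y).$$

From $L$, $D$ and these bounds we define three constants $K_I,K_P,K_0$ by linear computations. The results are as follows.

1. The threshold for global regulation by integral control is exactly $K_I$ (Theorem 1). Only $\bar c$ needs to be bounded, so $f=ay-y^3$ is allowed.
2. For globally Lipschitz $f$, the exact range of proportional gains is $K_0<k_P<K_P$ (Theorem 2).
3. These are also exactly the positive proportional gains that can be completed into a uniformly regulating PI controller (Theorem 3).
4. A PI controller can stabilize every linear plant in the class and still make a nonlinear one oscillate (Theorem 4).

The use of area contraction to prove global stability comes from [15], [16]; see [17] for delay equations. Positivity properties of determinants of solutions are known for one-dimensional diffusions [18], scalar delay equations [19] and cyclic ODE loops [20]. Our key step is a weighted $L^1$ estimate for such determinants that holds up to the exact Nyquist gain. Green's formula turns it into a bound on the integral squared error, with no a priori bound on the trajectories.

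Section II defines the gain bounds, and Section III describes the equilibria. Section IV treats integral and proportional control, and Section V treats PI control. The counterexample is in Section VI.

## II. Control design strategy

### A. Closed-loop system

Throughout, $f$ is measurable in $x$ and $C^1$ in $y$. The family $(f_y(x,\cdot))_x$ is equicontinuous, and $f(\cdot,0)$, $f_y(\cdot,0)$ and $\bar c$ are bounded. We call $f$ *Lipschitz* if $\underline c$ is bounded too. The inputs $r:\mathbb R_+\to\mathbb R$ and $d:\mathbb R_+\to L^2(0,L)$ are continuous.

The state is $X(t)=(y(t,\cdot),u(t+\cdot)|_{(-D,0)},z(t))$, with norm

$$\|X\|=\|y\|_*+\|u\|_{L^\infty(-D,0)}+|z|,\qquad \|y\|_*=\operatorname*{ess\,sup}_{0<x<L}\frac{|y(x)|}{x}.$$

This norm controls both $\|y\|_{L^\infty}$ and $|y_x(0)|$. Every state of finite norm is an admissible initial state. Solutions are understood in the mild sense given in the Appendix.

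### B. Gain bounds

For $q\in L^\infty(0,L)$, let $\lambda_1(q)>\lambda_2(q)>\cdots$ be the Dirichlet eigenvalues of $\partial_{xx}+q$. Let $\phi(\cdot,s)$ solve $\phi''+q\phi=s\phi$ with $\phi(0)=0$ and $\phi'(0)=1$. The plant $f=q(x)y$ has transfer function $e^{-Ds}/P_q(s)$, where [23, Ch. 2]

$$P_q(s)=\phi(L,s)=L\prod_{j\ge1}\frac{s-\lambda_j(q)}{(\pi j/L)^2}.\tag{3}$$

Thus $|P_q(i\omega)|$ increases strictly with $\omega>0$. The phase lag is

$$\Theta_q(\omega)=D\omega+\sum_{j\ge1}\arg(i\omega-\lambda_j(q)),\tag{4}$$

with each argument in $(0,\pi)$. By the min-max principle, $q\le c$ implies $\lambda_j(q)\le\lambda_j(c)$, hence $\Theta_q\le\Theta_c$.

Let $\mathcal Q=\{q\in L^\infty:\underline c\le q\le\bar c\}$. With the convention $\sup\emptyset=0$, define

$$\begin{aligned}
K_I(q)&=\sup\{\omega|P_q(i\omega)|:\ \omega>0,\ \Theta_q(\omega)<\pi/2\},\\
K_P(q)&=\sup\{|P_q(i\omega)|:\ \omega>0,\ \Theta_q(\omega)<\pi\},\\
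K_0&=\max_{q\in\mathcal Q}\,(-P_q(0)).
\end{aligned}\tag{5}$$

We write $K_I=K_I(\bar c)$ and $K_P=K_P(\bar c)$. The constant $K_0$ is used only for Lipschitz $f$. The maximum then exists, because $q\mapsto P_q(0)$ is continuous on the weak-$*$ compact set $\mathcal Q$.

Clearly $K_I(q)>0$ if and only if $\lambda_1<0$. Moreover, $K_P(q)>0$ if and only if either $\lambda_1\le0$, or

$$\lambda_2<0<\lambda_1\quad\text{and}\quad D+\sum_{j\ge2}\frac1{|\lambda_j|}<\frac1{\lambda_1}.\tag{6}$$

Indeed, when $\lambda_1>0$, the inequality $\Theta_q(\omega)<\pi$ reads

$$D\omega+\sum_{j\ge2}\arg(i\omega-\lambda_j)<\arctan(\omega/\lambda_1).$$

It implies (6) because $\tan$ is superadditive on $[0,\pi/2)$. For the converse, let $\omega\to0$.

### C. Stability of the linear loops

The characteristic function of the linear loop is $F_q=E+R$, where

$$(E,R)=\begin{cases}(sP_q(s)e^{Ds},\ k_Ps+k_I)&\text{if }k_I>0,\\ (P_q(s)e^{Ds},\ k_P)&\text{if }k_I=0.\end{cases}\tag{7}$$

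We call $F_q$ *Hurwitz* if it has no zero in $\operatorname{Re}s\ge0$. The next lemma is a form of the Nyquist criterion; compare [21] for plants of finite order.

**Lemma 1.** *Let $q\in L^\infty(0,L)$.*

*(a) Assume $k_I>0$ or $k_P>|P_q(0)|$. Let $\omega_c>0$ be the unique solution of $|P_q(i\omega)|=|k_P+k_I/(i\omega)|$, and set*

$$\alpha=-\arg\big(k_P+k_I/(i\omega_c)\big)\in[0,\pi/2],\qquad\gamma=\Theta_q(\omega_c)+\alpha.$$

*Then $F_q$ is Hurwitz if and only if $\gamma<\pi$. If $\gamma>\pi$, it has a zero with positive real part.*

*(b) Assume $F_q$ is Hurwitz. If $k_P=0$, then $k_I<K_I(q)$. If $k_P>0$, then $-P_q(0)<k_P<K_P(q)$.*

**Proof.** (a) We have $|E|<|R|$ on $i[0,\omega_c)$. The reverse inequality holds on $i(\omega_c,\infty)$ and on large right half-circles. At $i\omega_c$ we have $\arg E-\arg R=\gamma>0$. Hence imaginary zeros occur exactly when $\gamma$ is an odd multiple of $\pi$. They are then $\pm i\omega_c$, and they are simple because $|E/R|(i\omega)$ has positive derivative.

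Otherwise, let $\gamma_0\in(-\pi,\pi)$ be congruent to $\gamma$ modulo $2\pi$. Follow a large quarter-circle from the real axis to the imaginary axis, and then descend to $0$. Up to $i\omega_c$, the argument of $F_q=E(1+R/E)$ changes by $\arg E(i\omega_c)-\gamma_0/2$. From there to $0$, the argument of $F_q=R(1+E/R)$ changes by $-\arg R(i\omega_c)-\gamma_0/2$. So the right half-plane contains $(\gamma-\gamma_0)/\pi$ zeros.

If $\gamma\in\{3\pi,5\pi,\dots\}$, a small increase of $D$ gives at least four such zeros. At most two of them come from the imaginary axis. This proves (a).

(b) Suppose first that $k_I=0$ and $k_P\le|P_q(0)|$. Since $F_q(0)>0$, we have $P_q(0)\ge k_P$. For $0\le\tau\le1$, the function $E+\tau k_P$ has no imaginary zero, so $E$ is Hurwitz as well. Thus $\lambda_1<0$ and $K_P(q)>P_q(0)\ge k_P$.

In all other cases, (a) gives $\Theta_q(\omega_c)<\pi-\alpha$. This inequality persists at slightly larger frequencies. If $k_P=0$, it follows that $k_I=\omega_c|P_q(i\omega_c)|<K_I(q)$. If $k_P>0$, it follows that $k_P=|P_q(i\omega_c)|\cos\alpha<K_P(q)$.

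The lower bound on $k_P$ needs proof only if $P_q(0)<0$. Then $\lambda_1>0$ and $\alpha<\pi-\Theta_q(\omega_c)<\arctan(\omega_c/\lambda_1)$. By (3),

$$k_P>|P_q(i\omega_c)|\,\frac{\lambda_1}{|i\omega_c-\lambda_1|}\ge|P_q(0)|.\qquad\square$$

## III. Equilibrium condition and related dynamics

### A. Equilibria of the closed-loop system

A pair $(r_e,d_e)\in\mathbb R\times L^2(0,L)$ is *feasible* if the solution of

$$y_e''+f(x,y_e)+d_e=0,\qquad y_e(0)=0,\qquad y_e'(0)=r_e\tag{8}$$

exists on $[0,L]$. For Lipschitz $f$, every pair is feasible. The associated equilibrium $X_e$ has $y=y_e$ and $u=z=y_e(L)$. When $k_I=0$, the variable $z$ is a constant bias, and we always fix it at $y_e(L)$.

We call the loop *uniformly ISS* if there exist $C,\kappa>0$ such that

$$\|X(t)-X_e\|\le Ce^{-\kappa t}\|X(0)-X_e\|+C\sup_{0\le s\le t}e^{-\kappa(t-s)}\big(|r(s)-r_e|+\|d(s)-d_e\|_{L^2}\big)\tag{9}$$

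for all feasible pairs, all inputs and all initial states. Since $|\eta(t)-r_e|\le\|X(t)-X_e\|$, the tracking error $\eta-r$ then obeys an estimate of the same form. Unlike the tracking estimate of [1], it does not involve $\dot d$.

### B. Dynamics of deviations

Subtracting $X_e$ replaces $f$ by $f(x,y_e+y)-f(x,y_e)$ and leaves $\underline c,\bar c$ unchanged. In these *deviation variables*, $f(x,0)=0$ and $X_e=0$. The variational system is

$$\begin{gathered}\xi_t=\xi_{xx}+q(t,x)\xi,\qquad \xi(t,0)=0,\qquad\xi(t,L)=v(t-D),\\ e=\xi_x(t,0),\qquad v=\zeta-k_Pe,\qquad\dot\zeta=-k_Ie,\end{gathered}\tag{10}$$

with $\zeta=0$ if $k_I=0$. Its state is denoted by $\Xi$.

For Lipschitz $f$, the constants $C$ in Sections III to V depend only on $L,D,\underline c,\bar c$ and the gains. Otherwise they may also depend on $f$, $X_e$ and the initial state $X_0$. The following standard facts are proved in the Appendix. Set $t_0=2D+2$.

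**Lemma 2.** *(a) Solutions are unique and global, and $X(t)$ is a $C^1$ function of $X(0)$. If $f$ is Lipschitz, the differences between two solutions and their inputs satisfy, for $t\le T$,*

$$\|\delta X(t)\|\le C_T\Big(\|\delta X(0)\|+\sup_{[0,t]}\big(|\delta r|+\|\delta d\|_{L^2}\big)\Big).\tag{11}$$

*(b) In deviation variables with $r=d=0$, let $X^\theta$ start from $\theta X_0$. For each $x\in[0,L)$, the functions $y^\theta(t,x)$ and $y^\theta_x(t,x)$ are $C^1$ in $(t,\theta)\in(0,\infty)\times[0,1]$. For $t\ge D+1$, both $\partial_tX^\theta$ and $\partial_\theta X^\theta$ solve (10) with $q=f_y(x,y^\theta)$. On $[D+1,t_0]$,*

$$\|X^\theta\|+\|\partial_tX^\theta\|+\|\partial_\theta X^\theta\|+\|y^\theta\|_{C^1[0,L]}\le C\|X_0\|.\tag{12}$$

*(c) In the setting of (b), assume $F_q$ is Hurwitz for $q=f_y(\cdot,0)$. Then the origin is locally exponentially stable. The derivative of $X(t)$ with respect to $X(0)$ also decays exponentially, uniformly for $X(0)$ near $0$.*

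### C. Necessity of the linear test

Constant disturbances make each fixed nonlinear plant explore the whole class $\mathcal Q$.

**Lemma 3.** *If the loop is uniformly ISS, then $F_q$ is Hurwitz for every $q\in\mathcal Q$. If some $F_q$ with $q\in\mathcal Q$ has a zero with positive real part, then some equilibrium $X_e$ is linearly unstable.*

**Proof.** Fix $q\in\mathcal Q$ and $\epsilon>0$, and enumerate the rationals as $(p_k)$. For almost every $x$, there is a least $k$ with $|f_y(x,p_k)-q(x)|<\epsilon$. Set $Y(x)=p_k$ if $k\le N$, and $Y(x)=0$ otherwise. For large $N$ we have $\|f_y(\cdot,Y)-q\|_{L^1}\le2\epsilon L$.

Approximate $Y$ boundedly and almost everywhere by functions $y_e\in C_c^\infty(0,L)$. Each solves (8) with $r_e=0$ and $d_e=-y_e''-f(\cdot,y_e)$. We obtain equilibria whose linearized potentials $q_n$ converge to $q$ in $L^1$. Therefore $F_{q_n}\to F_q$ locally uniformly.

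If (9) holds, differentiating it at $X_e$ shows that all zeros of $F_{q_n}$ lie in $\operatorname{Re}s\le-\kappa$. Both claims now follow from Hurwitz's theorem. $\square$

## IV. Stability analysis

### A. Main stability results

**Theorem 1 (integral control).** *Let $k_P=0$ and $k_I>0$.*

*(a) If $k_I<K_I$, then for every feasible pair of constant inputs, $X_e$ is locally exponentially stable and attracts every solution. In particular, $y_x(t,0)\to r_e$ exponentially.*

*(b) If $k_I>K_I$, then $X_e$ is linearly unstable for some feasible pair.*

*(c) If $f$ is Lipschitz, the following are equivalent: the loop is uniformly ISS; $F_q$ is Hurwitz for all $q\in\mathcal Q$; $k_I<K_I$.*

**Theorem 2 (proportional control).** *Let $f$ be Lipschitz, $k_I=0$ and $k_P>0$. The following are equivalent: the loop is uniformly ISS; $F_q$ is Hurwitz for all $q\in\mathcal Q$; $K_0<k_P<K_P$.*

**Remark 1.** Take $f=-y^3$, $L=1$ and $D=0$, so that $P_{\bar c}(s)=\sinh\sqrt s/\sqrt s$. Let $b$ be the first positive root of $\tan b+\tanh b=0$. The global threshold is

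$$K_I=b\sqrt{2(\sinh^2b+\sin^2b)}\approx17.80.$$

The necessity statements follow from Lemmas 3 and 1(b). For Theorem 1(b), apply Lemma 1(a) with $q=\bar c$. If $\Theta_{\bar c}(\omega_c)\le\pi/2$, then $\lambda_1<0$ and $\Theta_{\bar c}$ is strictly increasing, so $k_I\le K_I$. Hence $k_I>K_I$ forces $\gamma>\pi$, and Lemma 3 applies.

It remains to prove sufficiency. For the rest of this section we assume one of the following:

- **(I)** $k_P=0$ and $0<k_I<K_I$.
- **(P)** $f$ is Lipschitz, $k_I=0$ and $\max(K_0,0)<k_P<K_P$.

### B. Preliminary lemmas

Given two real solutions $\Xi^1,\Xi^2$ of (10), write $\xi=(\xi^1,\xi^2)$, and similarly for $e$ and $v$. For $a,b\in\mathbb R^2$, set $a\wedge b=a^1b^2-a^2b^1$. The next lemma makes no claim that the individual solutions decay.

**Lemma 4.** *Let $q(t,x)\le\bar c(x)$ be bounded on bounded time intervals. Let $\Xi^1,\Xi^2$ solve (10) on $[0,\infty)$, and let $t_1>D$. Then*

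$$\int_{t_1}^\infty\!\!\int_0^L(L-x)^2|\xi\wedge\xi_x|\,dx\,dt\le C\|\Xi^1(t_1)\|\,\|\Xi^2(t_1)\|.\tag{13}$$

*In case (I), we also have*

$$\int_{t_1}^\infty|e\wedge v|\,dt\le C\|\Xi^1(t_1)\|\,\|\Xi^2(t_1)\|.\tag{14}$$

*The constant depends only on $L,D,\bar c$ and the gain.*

**Proof.** By (5), we can choose $\omega,\epsilon>0$ such that $\Theta=\Theta_{\bar c}(\omega)$ and $p=|P_{\bar c}(i\omega)|$ satisfy

$$\text{(I):}\quad\Theta+2\epsilon=\frac\pi2,\ \ k_I\le\omega p;\qquad\qquad\text{(P):}\quad\Theta+2\epsilon=\pi,\ \ k_P\le p.\tag{15}$$

*Step 1: an adjoint function.* Let $\ell=L+D$. Extend $\xi$ to $[L,\ell]$ by $\xi(t,x)=v(t+x-\ell)$. Then $\xi(t,\ell)=v(t)$ and $\xi_t=\mathcal L\xi$, where we define

$$\mathcal L=\begin{cases}\partial_{xx}+q&\text{on }(0,L),\\ \partial_x&\text{on }(L,\ell),\end{cases}\qquad \mathcal L^*=\begin{cases}\partial_{xx}+\bar c&\text{on }(0,L),\\ -\partial_x&\text{on }(L,\ell).\end{cases}$$

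Let $\psi$ solve $\mathcal L^*\psi=i\omega\psi$, with

$$\psi(L^-)=0,\qquad-\psi'(L^-)=e^{i\omega D},\qquad\psi(x)=e^{i\omega(\ell-x)}\ \text{ on }(L,\ell].$$

If $D=0$, the symbol $\psi(\ell)$ stands for $-\psi'(L^-)=1$. The Wronskian of $\psi$ and $\phi$ is constant, so $\psi(0)=e^{i\omega D}P_{\bar c}(i\omega)$. For $x<L$,

$$\operatorname{Im}(\bar\psi\psi')(x)=-\omega\int_x^L|\psi|^2<0.$$

Hence $|\psi(x)|\ge(L-x)/C$ on $[0,L)$. Moreover, $\psi=|\psi|e^{i\beta}$ with $\beta$ continuous and decreasing on $[0,\ell]$, and $\beta(\ell)=0$.

Both $\beta(0)$ and $\Theta$ are arguments of $\psi(0)$. Both depend continuously on $(\omega,\bar c)\in(0,\infty)\times L^\infty$, and both tend to $0$ as $\omega\to0$ when $\bar c=0$. Therefore $\beta(0)=\Theta$.

*Step 2: a scalar inequality.* Let $(a,b)\subset(0,\ell)$, and let $g=\operatorname{Im}(\mu\psi)$ with $\mu\in\mathbb C$ be nonnegative on $(a,b)$. Let $w$ be continuous, of class $H^2$ to the left of $L$, and Lipschitz to the right. Assume $w(a)=0$, and $w(b)=0$ unless $b=\ell$. Then

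$$\int_a^bg\operatorname{sgn}(w)\,\mathcal Lw\le\int_a^b|w|\,\mathcal L^*g+\mathbf 1_{\{b=\ell\}}\,g(\ell)|w(\ell)|-\sum_{x\in\{a,b\},\ x<L}g(x)|w'(x)|.\tag{16}$$

To prove this, use $q\le\bar c$ and Kato's inequality $\operatorname{sgn}(w)w''\le|w|''$, then integrate by parts on each side of $L$. At an endpoint below $L$, the inward derivative of $|w|$ is $|w'|$. At $L$, the two boundary terms are $-g'(L^-)|w(L)|$ and $-g(L^+)|w(L)|$. They cancel by the definition of $\psi$. If $D=0$, the first of them is the term at $\ell$.

*Step 3: the Lyapunov functional.* For $x\le x'$, set

$$\Omega(x,x')=\operatorname{Im}\big(e^{i\epsilon}\psi(x)\overline{\psi(x')}\big)=|\psi(x)||\psi(x')|\sin\big(\beta(x)-\beta(x')+\epsilon\big).$$

By (15), $\Omega\ge0$. Also $(\mathcal L^*_x+\mathcal L^*_{x'})\Omega=0$. Define

$$N(t)=\iint_{0<x<x'<\ell}\Omega(x,x')\,|\xi(t,x)\wedge\xi(t,x')|\,dx\,dx'.$$

Suppose first that $v$ is locally Lipschitz for $t>0$, as it is in case (I). Then $\xi_t$ and $\xi_{xx}$ are square integrable on $[t_1,T]\times(0,L)$ for every $T$. The determinant $W=\xi(x)\wedge\xi(x')$ satisfies $W_t=(\mathcal L_x+\mathcal L_{x'})W$. It vanishes for $x=0$ and for $x=x'$.

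Apply (16) in $x$ on $(0,x')$ and in $x'$ on $(x,\ell)$. The interior terms cancel, leaving

$$\dot N\le-2\sin\epsilon\int_0^L|\psi|^2|\xi\wedge\xi_x|\,dx-\int_0^\ell\Omega(0,x)|e\wedge\xi|\,dx+\int_0^\ell\Omega(x,\ell)|\xi\wedge v|\,dx.\tag{17}$$

The feedback law has not been used so far. For a merely bounded input $v$, approximate it boundedly and almost everywhere by smooth open-loop inputs. The solutions converge boundedly, and in $C^1_{\rm loc}[0,L)$ at positive times. By Fatou's lemma, the integrated form of (17) remains valid. It therefore holds in case (P) too.

*Step 4: closing the loop.* We have

$$\Omega(x,\ell)=|\psi|\sin(\beta+\epsilon),\qquad\Omega(0,x)=p\,|\psi|\sin(\Theta-\beta+\epsilon).$$

In case (P), (15) gives $\Omega(0,x)=p\,\Omega(x,\ell)$. Since $|\xi\wedge v|=k_P|e\wedge\xi|$ and $k_P\le p$, the last two terms of (17) have a nonpositive sum. Integrating in time gives (13).

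In case (I), introduce

$$\rho=\omega^{-1}\operatorname{Re}(e^{i\epsilon}\psi)=\omega^{-1}|\psi|\cos(\beta+\epsilon)\ge0.$$

Then $\mathcal L^*\rho=-\Omega(\cdot,\ell)$. By (15), $\Omega(0,\cdot)=\omega p\,\rho$ and $\rho(0)=p\sin\epsilon/\omega>0$. The function $w=\xi\wedge v$ vanishes at $0$ and $\ell$, and satisfies $w_t=\mathcal Lw-k_I\,\xi\wedge e$. So (16) gives

$$\frac d{dt}\int_0^\ell\rho\,|\xi\wedge v|\le-\int_0^\ell\Omega(x,\ell)|\xi\wedge v|-\rho(0)|e\wedge v|+k_I\int_0^\ell\rho\,|e\wedge\xi|.$$

Add this to (17) and use $k_I\le\omega p$:

$$\frac d{dt}\Big(N+\int_0^\ell\rho\,|\xi\wedge v|\Big)\le-2\sin\epsilon\int_0^L|\psi|^2|\xi\wedge\xi_x|-\rho(0)|e\wedge v|.$$

Integration gives (13) and (14). $\square$

**Lemma 5.** *$F_q$ is Hurwitz for every $q\in\mathcal Q$.*

**Proof.** Let $s$ be a nonreal zero. The real and imaginary parts of $e^{st}\phi(x,s)$ give two solutions of (10), for which

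$$|\xi\wedge\xi_x|=e^{2t\operatorname{Re}s}\,|\operatorname{Im}s|\int_0^x|\phi|^2.$$

By (13), $\operatorname{Re}s<0$.

Now let $s\ge0$ be real. If $s\ge\lambda_1(q)$, then $F_q(s)>0$ by (3). Otherwise $\lambda_1(q)>0$, so we are in case (P). Since $\Theta_q\le\Theta_{\bar c}$, condition (6) holds for $q$. On $[0,\lambda_1)$,

$$\frac d{ds}\log(-E)=D+\sum_{j\ge2}\frac1{s-\lambda_j}-\frac1{\lambda_1-s}<0.$$

Hence $F_q(s)\ge F_q(0)\ge k_P-K_0>0$. $\square$

**Lemma 6.** *Let $0\le a<L$, and assume that the first Dirichlet eigenvalue of $\partial_{xx}+\bar c$ on $(a,L)$ is negative. If $w_t=w_{xx}+qw$ with $q\le\bar c$, then*

$$\int_{t_0}^\infty\|w(t)\|_{L^1(a,L)}^2\,dt\le C\|w(t_0)\|_{L^\infty}^2+C\int_{t_0}^\infty\big(w(t,a)^2+w(t,L)^2\big)dt.$$

**Proof.** By comparison, $|w|$ is at most the solution with potential $\bar c$ whose data are the absolute values of those of $w$. That solution is an exponentially decaying term plus time convolutions of the boundary data with two nonnegative kernels. The time integrals of these kernels are the steady states for unit boundary data. So the kernels lie in $L^1(\mathbb R_+\times(a,L))$, and Young's inequality concludes. $\square$

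### C. End of the proof of Theorems 1 and 2

Work in deviation variables with $r=d=0$. Fix $X_0$, and let $\Sigma$ be the set of $\theta\in[0,1]$ for which $X^\theta(t)\to0$. By Lemmas 5 and 2(c), the origin is locally exponentially stable. Thus $\Sigma$ is relatively open and contains $0$. On compact subsets of $\Sigma$, the quantities $\|X^\theta\|$, $\|\partial_\theta X^\theta\|$ and $\|y^\theta\|_{C^1}$ tend to $0$ uniformly.

Let $[0,\theta_1]\subset\Sigma$. In Steps 1 and 2 we estimate $X^{\theta_1}$ with constants independent of $\theta_1$.

*Step 1: the error as an area.* For $C^1$ functions $A,B$ of $(t,\theta)$ that vanish at $\theta=0$, Green's formula reads

$$\int_{t_0}^TAB_t\big|_{\theta_1}dt=\Big[\int_0^{\theta_1}AB_\theta\,d\theta\Big]_{t_0}^T+\int_0^{\theta_1}\!\!\int_{t_0}^T(A_\theta B_t-A_tB_\theta)\,dt\,d\theta.\tag{18}$$

We bound the last integral by Lemma 4, applied to $\partial_tX^\theta$ and $\partial_\theta X^\theta$ with initial time $D+1$.

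In case (I), take $A=\eta$ and $B=u$. Then $AB_t=-k_I\eta^2$, and the Jacobian has modulus $|e\wedge v|$. Using (12) and (14), and letting $T\to\infty$, we get

$$\int_{t_0}^\infty\eta^2\,dt\le C\|X_0\|^2.\tag{19}$$

In case (P), multiply (1) by $(L-x)^3y_t$ and integrate:

$$\int_0^L(L-x)^3y_t^2+\frac d{dt}\int_0^L(L-x)^3\Big(\frac{y_x^2}2-\int_0^yf(x,\sigma)\,d\sigma\Big)=3\int_0^L(L-x)^2y_xy_t.$$

For each $x$, apply (18) with $A=y_x$ and $B=y$. The Jacobian has modulus $|\xi\wedge\xi_x|$. So (12) and (13) give

$$\int_{t_0}^\infty\!\!\int_0^L(L-x)^3y_t^2\,dx\,dt\le C\|X_0\|^2.\tag{20}$$

*Step 2: a bound on the velocity.* Set

$$V(t)=\|y_t(t)\|_{L^1(0,L)}+\int_{t-D}^t|\dot u|.$$

We claim that

$$\int_{t_0}^\infty(\eta^2+V^2)\,dt\le C\|X_0\|^2.\tag{21}$$

In case (I), $\lambda_1(\bar c)<0$ and $\dot u=-k_I\eta$. So (21) follows from (12), (19) and Lemma 6 with $a=0$ and $w=y_t$.

In case (P), choose $a$ close enough to $L$ for Lemma 6 to apply. The local estimate recalled in the Appendix gives

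$$\|y_t(t)\|_{C^1[0,a]}^2\le C\int_{t-1}^t\int_0^{(a+L)/2}y_t^2.$$

By (20) and (12), the functions $\dot u=-k_Py_{tx}(\cdot,0)$, $y_t(\cdot,a)$ and $\|y_t\|_{L^1(0,a)}$ have $L^2(t_0,\infty)$ norms at most $C\|X_0\|$. Lemma 6 then gives the same bound for $V$.

To bound $\eta$, note that at fixed $t$ we have $y_{xx}+qy=y_t$, with $q=\int_0^1f_y(x,\sigma y)\,d\sigma\in\mathcal Q$. Hence

$$|y(t,L)-P_q(0)\eta(t)|\le CV(t),\qquad|y(t,L)+k_P\eta(t)|=|u(t-D)-u(t)|\le V(t).$$

It follows that $(k_P-K_0)|\eta|\le CV$, which proves (21).

*Step 3: global convergence.* At fixed $t$, the profile solves the Cauchy problem

$$y_{xx}+f(x,y)=y_t,\qquad y(0)=0,\qquad y_x(0)=\eta.$$

Also, $u$ differs from $y(t,L)$ by at most $V(t)$ on $[t-D,t]$. Gronwall's inequality in $x$ gives

$$\|X(t)\|\le C\big(|\eta(t)|+V(t)\big)\tag{22}$$

whenever $|\eta|+V$ is below a fixed threshold. For Lipschitz $f$, no threshold is needed.

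Suppose $\Sigma\ne[0,1]$, and let $\theta^*$ be the least point outside $\Sigma$. By Fatou's lemma, (21) holds at $\theta^*$. Then (22) gives $\liminf_{t\to\infty}\|X^{\theta^*}(t)\|=0$. Local stability forces $\theta^*\in\Sigma$, a contradiction. So every solution converges, which proves Theorem 1(a).

*Step 4: the ISS estimate.* Let $f$ be Lipschitz. By (11), (21) and (22),

$$\int_0^\infty\|X\|^2dt\le C\|X_0\|^2.$$

We use Datko's argument [25]. By (11), $\|X(t)\|^2\le C\int_{t-1}^t\|X\|^2$ for $t\ge1$, so $\|X(t)\|\le C\|X_0\|$ for all $t$. By time invariance, $\|X(t)\|\le C\|X(s)\|$ for $s\le t$. Integrating in $s$ gives $t\|X(t)\|^2\le C\|X_0\|^2$. Hence there is a uniform $T$ with $\|X(T)\|\le\frac14\|X_0\|$.

With inputs present, (11) now gives

$$\|X((n+1)T)\|\le\tfrac14\|X(nT)\|+C_T\sup_{[nT,(n+1)T]}\big(|r|+\|d\|_{L^2}\big).$$

Iteration yields (9) with $e^{-\kappa T}=1/2$. The constants are independent of $(r_e,d_e)$, because passing to deviation variables preserves $\underline c$ and $\bar c$. $\square$

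## V. Setpoint reference tracking by PI control

Proportional action can stabilize an unstable plant, but it needs the unknown bias $y_e(L)$ to reach the setpoint. The integrator supplies this bias.

**Theorem 3.** *Let $f$ be Lipschitz and $k_P>0$. The following are equivalent.*

1. *For some $k_I>0$, the loop is uniformly ISS.*
2. *For some $k_I>0$, $F_q$ is Hurwitz for all $q\in\mathcal Q$.*
3. *$K_0<k_P<K_P$.*

*In that case, the loop is uniformly ISS for all $k_I\in(0,k^*)$, where $k^*>0$ depends only on $L,D,k_P,\underline c,\bar c$.*

**Corollary 1.** *A Lipschitz plant admits gains $k_P\ge0$, $k_I>0$ giving a uniformly ISS loop if and only if*

$$\max(K_0,0)<K_P.$$

*For such gains, $r(t)\to r_e$ and $d(t)\to d_e$ imply $y_x(t,0)\to r_e$ from every initial state.*

The corollary follows from Theorems 1 and 3. The case $k_P=0$ adds no plants, since $K_I>0$ implies $K_0<0<K_P$.

**Remark 2.** If $\bar c$ satisfies (6), then $K_P>|P_{\bar c}(0)|$. The criterion therefore holds for an unstable nonlinear plant whenever $\underline c$ is close enough to such a $\bar c$. It never holds when $\lambda_2(\bar c)\ge0$. Richer controllers, such as that of [1] for linear plants, are then necessary.

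**Proof of Theorem 3.** Lemma 3 gives $1\Rightarrow2$, and Lemma 1(b) gives $2\Rightarrow3$. For $3\Rightarrow1$, we combine Theorem 2 with a low-gain argument in the spirit of [22]. Work in deviation variables with $r=d=0$. The constants in the estimates below do not depend on $k_I$.

Let $y_p$ solve (8) for the pair $(p,0)$, and set $H(p)=y_p(L)+k_Pp$. Then $H(0)=0$, and $H'(p)=P_q(0)+k_P$ for some $q\in\mathcal Q$. So $0<k_P-K_0\le H'\le C$. Define

$$p(t)=H^{-1}(z(t))=a(t)z(t),\qquad 0<a_0\le a(t)\le a_1,\qquad\delta=\eta-p.$$

Fix $t$. On $[0,t]$, the control can be written as

$$u(s)=y_{p(t)}(L)+k_P\big(\hat r(s)-\eta(s)\big),\qquad\hat r(s)=p(t)+\frac{z(s)-z(t)}{k_P}.$$

This is the proportional loop around the equilibrium of the pair $(p(t),0)$. That equilibrium has norm at most $C|z(t)|\le C|z(0)|+C|z(t)-z(0)|$. By Theorem 2 and $\dot z=-k_I\eta$,

$$|\delta(t)|\le Ce^{-\kappa t}\|X_0\|+Ck_I\sup_{0\le s\le t}e^{-\kappa(t-s)}\int_s^t|\eta|.$$

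Take $k_I$ so small that $\nu=a_0k_I/2\le\kappa/2$. Write $[h]=\sup_{0<t\le T}e^{\nu t}|h(t)|$. The last estimate and the equation $\dot z=-k_Iaz-k_I\delta$ give

$$[\delta]\le C\|X_0\|+Ck_I[\eta],\qquad[z]\le|z(0)|+\frac2{a_0}[\delta],\qquad[\eta]\le a_1[z]+[\delta].$$

For small $k_I$, these imply $[z]\le C\|X_0\|$, uniformly in $T$.

Apply Theorem 2 once more, around the origin and with reference $z/k_P$. This gives $\|X(t)\|\le Ce^{-\nu t}\|X_0\|$. The iteration in Step 4 of Section IV-C then yields (9). $\square$

## VI. Failure of the linear test for general PI gains

Theorems 1 to 3 and the finite-dimensional result [14] suggest that the linear test might decide global regulation for every pair of gains. It does not.

**Theorem 4.** *Let $D=0$. There exist $L>0$, gains $k_P,k_I>0$, and a smooth Lipschitz $f$ with $f(x,0)=0$ and $\lambda_1(\bar c)<0$, such that:*

1. *$F_q$ is Hurwitz for every bounded $q\le\bar c$;*
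2. *the nonlinear loop with $r=d=0$ has a nonconstant periodic solution.*

The idea is to place a large heat capacity near the sensor, so that the loop resembles a double integrator. Stability then depends on whether the lead $k_P/k_I$ exceeds the remaining lag. A saturation and a dead zone on either side of a second capacity make this lag large. They also reduce the gain, but a lower gain does not stabilize a double integrator.

**Proof.** We construct a plant of the form

$$m(\sigma)w_t=w_{\sigma\sigma}-g(\sigma,w),\qquad w(t,0)=0,\quad w(t,5)=u(t),\quad\eta=w_\sigma(t,0).\tag{23}$$

Here $m>0$ and $g$ are smooth, and $g$ is odd and nondecreasing in $w$ with bounded slope. The Liouville transformation $x=\int_0^\sigma\sqrt m$, $y=m^{1/4}w$ turns (23) into (1), with

$$f_y=c-g_w/m\le c,\qquad c=-(m^{1/4})_{xx}/m^{1/4}.$$

It multiplies the input and output by positive constants, which we absorb in the gains and in $P_q$. The $\lambda_j(c)$ are the Dirichlet eigenvalues of $w''=\lambda mw$, so they are negative.

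Call $h$ *antiperiodic* if $h(t+T)=-h(t)$, where $T$ will be large.

*Step 1: a limit model.* Let $\epsilon=e^{-22}/2$ and $M=\frac12-\frac34\epsilon$. Define

$$\operatorname{sat}(a)=\max(-1,\min(1,a)),\qquad\operatorname{dz}(a)=\operatorname{sgn}(a)(|a|-M)_+.$$

Let $u$ be continuous and antiperiodic, with $u\ge3$ on $[1,T-1]$. Consider any antiperiodic solution of

$$\dot w=\operatorname{sat}\Big(\frac{u+w}2\Big)-2w+\frac12\operatorname{dz}(w),\qquad\dot h=\frac12\operatorname{dz}(w).\tag{24}$$

Let $Z$ be the antiperiodic primitive of $h$, and set

$$\tau=-Z(0)/h(0),\qquad\tilde u=-\nu(\tau h+Z).$$

We claim that there are constants $\tau^*$, $\nu=(\tau^*)^{-2}$, $T$ and $U$, independent of $u$, such that

$$h(0)<0,\qquad3<\tau<\tau^*,\qquad\max|\tilde u|<U,\qquad\min_{[1,T-1]}\tilde u>3.\tag{25}$$

The function $\Phi(w)=1-2w+\frac12\operatorname{dz}(w)$ has slopes in $[-2,-\frac32]$. It vanishes at $w^*=M+\epsilon=\frac12+\frac\epsilon4$. Since $\dot w\le\Phi(w)$, looking at a maximum of $w$ shows $|w|\le w^*$. Consequently $\dot w=\Phi(w)$ on $[1,T-1]$.

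The gap $\delta=w^*-w\in[0,2]$ thus satisfies $\dot\delta\ge-2\delta$ everywhere, and

$$\delta(t)\le2e^{-3(t-1)/2}\quad\text{on }[1,T-1].$$

For large $T$, this gives $w(-1)=-w(T-1)<0$. Hence $\delta(t)\ge\frac12e^{-2(t+1)}\ge\epsilon$ on $[-1,10]$.

Set $S=\operatorname{dz}(w)/\epsilon$. Then $0\le1-S\le\min(2,\delta/\epsilon)$, and $S\le0$ on $[0,10]$. With constants independent of $T$ and $u$,

$$A:=\int_0^{T-1}(1-S)\in[10,C],\qquad\int_0^{T-1}t(1-S)\le C,\qquad B:=\int_{T-1}^T(1-S)\in[0,2].$$

Antiperiodicity gives $h(0)=-\frac\epsilon4\int_0^TS$ and $Z(0)=\frac\epsilon4\int_0^T(t-\frac T2)S$. Therefore $h(0)<0$ for large $T$, and

$$\tau=\frac{\frac T2(A-B)+O(1)}{T+O(1)}=\frac{A-B}2+O(1/T).$$

So $3<\tau<\tau^*$ for a constant $\tau^*$ independent of $T$. This fixes $\nu$.

Finally, $\tilde u(0)=\tilde u(T)=0$, and $\dot{\tilde u}=\frac{\nu\epsilon}2(\frac T2-t+O(1))$ on $[0,T]$. Integrating from the nearer endpoint gives

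$$\tilde u(t)=\frac{\nu\epsilon}2\Big(\frac{t(T-t)}2+O\big(\min(t,T-t)\big)\Big).$$

We obtain (25) by fixing first $T$ and then $U$ large enough.

Let $\Lambda=3+5\nu U(\tau^*+T)$. Let $\mathcal U$ be the set of antiperiodic $u$ with

$$|u|\le U,\qquad|\dot u|\le\Lambda,\qquad u\ge3\ \text{ on }[1,T-1].$$

This set is nonempty, convex and compact in the uniform norm. The conditions (25) are open with respect to $h$ in that norm.

*Step 2: a ladder.* Take smooth odd functions $J_2,J_4$ with $0<\inf J_j'\le\sup J_j'\le\frac12$. Choose them to approximate $\frac12\operatorname{dz}$ and $\operatorname{sat}(\cdot/2)$, respectively, locally uniformly. For $\mu>0$ and $u\in\mathcal U$, consider the antiperiodic solutions with all $|w_j|\le U$ of

$$\begin{aligned}\mu^{-1}\dot w_1&=w_2-2w_1,&w_2&=J_2(w_1+w_3),\\ \dot w_3&=w_2-2w_3+w_4,\qquad&w_4&=J_4(w_3+u).\end{aligned}\tag{26}$$

The functions $h=w_1/\mu$ and $w_3$ have derivatives bounded by $4U$. Being antiperiodic, they are uniformly bounded too.

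Let $\mu\to0$ while $J_2,J_4$ converge. By the Arzelà–Ascoli theorem, every sequence of triples $(u,w_3,h)$ has a subsequence converging to a solution of (24). We can therefore fix $\mu,J_2,J_4$ so that (25) holds for all these solutions and all $u\in\mathcal U$.

*Step 3: the PDE.* Set $g_j(w)=J_j^{-1}(w)-2w$. These functions are smooth, odd and nondecreasing, with bounded slopes. Let $a_n\ge0$ be a mollifier supported in $(-1/n,1/n)$. In (23), take

$$m=\frac1n+\frac{a_n(\sigma-1)}\mu+a_n(\sigma-3),\qquad g=a_n(\sigma-2)g_2(w)+a_n(\sigma-4)g_4(w).$$

The map $w(0)\mapsto-w(T)$ is a strict contraction of $L^2(m\,d\sigma)$. So each antiperiodic input has a unique antiperiodic response. By the maximum principle, two responses satisfy

$$|w-\hat w|\le\frac\sigma5\max|u-\hat u|.$$

Thus $\eta$ depends continuously on $u$. Comparing with $0$ and with time shifts gives $|w|\le U$ and $|w_t|\le\Lambda$ for $u\in\mathcal U$.

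The equation then bounds $\|w_{\sigma\sigma}(t)\|_{L^1}$ uniformly, so the responses are uniformly Lipschitz. Any limit as $n\to\infty$ is affine between the integers. Passing to the limit in the weak form of (23) shows that its values at $\sigma=1,\dots,4$ solve (26). Since $|w_{\sigma\sigma}|\le\Lambda/n$ on $(0,\frac12)$, the output converges uniformly to $w_1$. Hence, for large $n$, the function $h=\eta/\mu$ satisfies (25) for every $u\in\mathcal U$.

It remains to bound $\dot{\tilde u}$. On $(0,\frac32)$ we have $g=0$. By (3), the transfer function from $w(\cdot,\frac32)$ to $\eta$ is

$$\frac23\prod_j(1+s/\mu_j)^{-1},$$

where the $\mu_j$ are the Dirichlet eigenvalues of $-w''=\mu_jmw$ on that interval. Each factor is a convolution with a probability density. Differentiating the first one gives $|\dot\eta|\le\frac43\mu_1U$.

The Rayleigh quotient of the tent function with vertex at $1$ gives $\mu_1\le3\mu+o(1)$. Thus $|\dot h|\le5U$, $|h|\le5UT$ and $|\dot{\tilde u}|\le\Lambda$ for large $n$.

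The continuous map $u\mapsto\tilde u$ therefore sends $\mathcal U$ into itself. By Schauder's theorem it has a fixed point. This is a nonconstant $2T$-periodic solution of the closed loop, with

$$z=-\nu Z,\qquad k_I=\nu/\mu,\qquad k_P=\tau k_I.$$

*Step 4: the linear plants.* Write $\lambda_j=\lambda_j(c)$. The trace of the Green operator is

$$\sum_{j\ge1}\frac1{|\lambda_j|}=\int_0^5\frac{\sigma(5-\sigma)}5\,m\,d\sigma\ \longrightarrow\ \frac4{5\mu}+\frac65.$$

The tent function on $(0,5)$ with vertex at $1$ gives $1/|\lambda_1|\ge\frac4{5\mu}+\frac15-o(1)$. So, for large $n$,

$$\frac1{|\lambda_1|}>\frac4{5\mu},\qquad\sum_{j\ge2}\frac1{|\lambda_j|}<2.$$

In the normalization (23), $P_c(0)=5$. For every $q\le c$, formulas (3) and (4) give

$$|P_q(i\omega)|\ge|P_c(i\omega)|>\frac{4\omega}\mu,\qquad\Theta_q(\omega)<\frac\pi2+2\omega.$$

At $\omega=1/\tau$, we have $|k_P+k_I/(i\omega)|=\sqrt2\,\nu\tau/\mu<4/(\mu\tau)$. Hence $\omega_c<1/\tau$. Since $\tau>3$,

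$$\alpha=\frac\pi2-\arctan(\tau\omega_c)\le\frac\pi2-\frac\pi4\tau\omega_c<\frac\pi2-2\omega_c.$$

Thus $\Theta_q(\omega_c)+\alpha<\pi$, and $F_q$ is Hurwitz by Lemma 1. As $\bar c\le c$, the theorem follows. $\square$

## VII. Conclusion

For a semilinear reaction-diffusion equation with delayed boundary control, linear frequency-domain computations give the exact global integral gain margin. For Lipschitz plants, they also give the exact range of proportional gains and decide whether uniform PI regulation is possible. They do not certify an arbitrary pair of PI gains.

Three questions are left open. The first is the largest admissible $k_I$ for a given $k_P>0$, which by Theorem 4 is not always determined by the linear test. The second is whether nonuniform convergence holds at the critical gain $k_I=K_I$. The third is the multi-dimensional case, since Lemma 4 relies on the ordering of the interval.

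## Appendix: Proof of Lemma 2

Let $\mathcal S(t)$ be the Dirichlet heat semigroup. Let $\mathcal Bv$ solve the heat equation with zero initial data and boundary values $0$ and $v$. A mild solution has locally bounded norm and satisfies (2) and

$$y(t)=\mathcal S(t)y(0)+\mathcal B[u(\cdot-D)](t)+\int_0^t\mathcal S(t-s)\big(f(\cdot,y(s))+d(s)\big)ds.\tag{27}$$

(a) The maximum principle and the heat kernel formulas give

$$\|\mathcal S(t)y\|_*\le\|y\|_*,\qquad\|\mathcal S(t)y\|_{C^1}\le Ct^{-3/4}\|y\|_{L^2},$$

$$\|\mathcal Bv(t)\|_*\le\frac1L\sup_{[0,t]}|v|,\qquad|\partial_x\mathcal Bv(t,0)|\le C\int_0^t|v|.$$

Equation (27) and its derivative at $x=0$ form a fixed-point system for $(y,\eta)$. On a short interval, every coupling has a small Lipschitz constant, except possibly the action of $\eta$ on $y$ through $\mathcal B$. The system is thus a contraction in the norm $\sup(\|y\|_*+N|\eta|)$, for $N$ large and a short enough interval. This gives local existence, uniqueness and $C^1$ dependence on the initial state.

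For Lipschitz $f$, the interval has uniform length, and iteration gives (11). In general, $|y|$ is dominated by the solution of the linear equation with potential $\|\bar c\|_{L^\infty}$, source $|f(\cdot,0)+d|$, and data $|y(0)|$ and $|u(\cdot-D)|$. The same estimates then exclude blow-up.

(b) We use the following local estimate [24, Chs. III and IV]. Let $q$ be bounded, and let $\xi_t=\xi_{xx}+q\xi$ with $\xi(t,0)=0$. On a compact rectangle in $\{t>0,\ 0\le x<L\}$, and for every $p<\infty$, the $W^{2,1}_p$ norm of $\xi$ is bounded by a constant times its $L^2$ norm on a slightly larger rectangle with the same final time. So are suitable Hölder norms of $\xi$ and $\xi_x$. These bounds extend to $x=L$ if the boundary datum is Lipschitz and its Lipschitz norm is added.

Apply this first to $y^\theta$, with $q=\int_0^1f_y(x,\sigma y^\theta)\,d\sigma$. This bounds $y^\theta_t$ locally in $L^p$. Then apply it to the difference quotients in $t$ and in $\theta$. These converge locally uniformly, together with their $x$-derivatives, to solutions with potential $f_y(x,y^\theta)$. The limits depend continuously on $\theta$. This proves the $C^1$ property, and in particular $u\in C^1(0,\infty)$.

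For $t>D$, the estimates on $y^\theta$ therefore hold up to $x=L$. The difference quotients are then bounded up to $x=L$ by the local maximum principle, and we may pass to the limit in (27). Each estimate is linear in $\|X_0\|$. Its constant depends on $f$ only through a bound for $|f_y|$ on the range of the solutions up to time $t_0$. This gives (12).

(c) The time-$t_0$ map is $C^1$. By the estimates above, its derivative at $0$ is compact. Suppose this derivative has an eigenvalue of modulus at least $1$. The linearized semigroup acts continuously on the finite-dimensional eigenspace, so it has a nonzero solution $e^{st}\Xi_0$ with $\operatorname{Re}s\ge0$. Substitution in (10) gives $F_q(s)=0$, a contradiction.

The spectral radius is thus less than $1$. Some iterate of the time-$t_0$ map then has derivative of norm at most $1/2$ near the origin, which proves (c). $\square$
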